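\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\P}{{\mathcal P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Optimal bounds for recovering extensions of local fields
from truncated power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be a totally ramified cyclic extension of $p$-adic
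fields of degree $p^n$.  The action of a generator of $\Gal(L/K)$
on a uniformizer, taken modulo $p$, gives a truncated power series
over the residue field.  Keating proved that if $p>3$ and $K/\Q_p$
is tamely ramified then this series determines a subextension of
$L/K$ up to isomorphism.  We find the largest such subextension,
for every $p$.  It has degree $p^{n-1}$, except when $p=2$ and in
one case with $p=3$, where it has degree $p^{n-2}$.  For wildly
ramified $K$ we obtain the best possible bound in terms of
ramification data.  These results come from a description of all
the extensions that have a given truncated power series.
\end{abstract}

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, let $W$ be its
ring of Witt vectors, and set $K_0=W[1/p]$.  We write $[\alpha]$
for the Teichm\"uller representative of $\alpha\in k$.  By a local
field we mean a complete discretely valued field, of either
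characteristic, whose residue field is identified with $k$.  Such
a field $K$ has a normalized valuation $v_K$, which we extend to
an algebraic closure, and its ring of integers $\O_K$ is a
$W$-algebra with maximal ideal $\P_K$.  Set $e=v_K(p)$.

Let $L/K$ be a totally ramified $(\Z/p^n\Z)$-extension with
$n\ge1$, and let $L_m/K$ be its subextension of degree $p^m$.
Denote the lower and upper ramification breaks of $L/K$ by
$i_0<\dots<i_{n-1}$ and $b_0<\dots<b_{n-1}$, and put $i=i_{n-1}$,
$b=b_{n-1}$.  To a generator $\sigma$ of $\Gal(L/K)$ and a
uniformizer $\pi$ of $L$ we attach the series
\begin{equation} \label{hdef}
h_{\pi}^{\sigma}(X)=\sum_{j\ge0}\alpha_jX^j\in k[[X]],
\qquad\text{where}\quad
\frac{\sigma(\pi)}{\pi}=\sum_{j\ge0}[\alpha_j]\pi^j.
\end{equation}
Given a second totally ramified $(\Z/p^n\Z)$-extension of local
fields $L'/K'$ and an integer $a\ge1$, consider the condition
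\begin{equation} \tag{$*_a$}
h_{\pi'}^{\sigma'}(X)\equiv h_{\pi}^{\sigma}(X)\pmod{X^a}
\quad\text{for some choice of $\sigma,\pi,\sigma',\pi'$.}
\end{equation}
When $K$ has characteristic 0 the first $ep^n$ terms of
$h_{\pi}^{\sigma}$ record $\sigma(\pi)/\pi$ modulo $p$.  In this
case we say that $L'/K'$ satisfies $(*)$ if $v_{K'}(p)=e$ and
$(*_a)$ holds with $a=ep^n$.  For $K'=K$ this is the condition
introduced by Keating in \cite{K}.  Our first result says exactly
how much of $L/K$ it determines when $K$ is tame.

\begin{theorem} \label{tame}
Let $p$ be any prime, let $K$ be a finite tamely ramified extension
of $\Q_p$, and let $L/K$ be a totally ramified
$(\Z/p^n\Z)$-extension.  Set
\begin{equation} \label{m1}
m_1=\begin{cases}
\max\{n-2,0\}&\text{if $p=2$, or if $p=3$ and $3\mid b_0$,} \\
n-1&\text{otherwise.}
\end{cases}
\end{equation}
(a) If $L'/K$ satisfies $(*)$ then $[L\cap\omega(L'):K]\ge p^{m_1}$
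for some $\omega\in\Gal(\Q_p^{alg}/K_0)$ with $\omega(K)=K$.
\\[.2cm]
(b) There is an extension $L'/K$ satisfying $(*)$ for which
$[L\cap\omega(L'):K]\le p^{m_1}$ for every such $\omega$.
\end{theorem}

For $p>3$, Keating \cite[Th.\:1.1, 1.2]{K} proved (a) with an
exponent $m_0$ in place of $m_1$ if $L$ lies in a $\Z_p$-extension
of $K$, and with $m_0-1$ in general.  Here $m_0$ is maximal subject
to $\psi_{L/K}((m_0+1+\frac{1}{p-1})e)<ep^n$, where $\psi_{L/K}$ is
the inverse of the Hasse-Herbrand function $\phi_{L/K}$.  If
$K/\Q_p$ is unramified and $p>3$ then $m_0=n-1$, and (a) is
\cite[Cor.\:1.3]{K}.  In general $m_0\le n-1-s$, where $s$ counts
those of $b_0,\dots,b_{n-2}$ which are at most $e/(p-1)$
\cite[\S5]{K}.  So the earlier bound is empty whenever
$b_{n-2}\le e/(p-1)$.  We know of no later improvement on it.

The assumption that $K$ is tame can also be removed.  We write
$L'/K'\cong_kL/K$ if some isomorphism $L'\ra L$ carries $K'$ onto
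$K$ and is the identity on $k$.  Let $u_{M/K_0}$ denote the largest
upper ramification break of $M/K_0$ (see Section~\ref{breaks}).
Call $L/K$ {\em exceptional} if $p=2$ and $b_0$ is even, and set
\begin{equation}
\lambda=\begin{cases}
\lceil b-2i/p^n\rceil&\text{if $L/K$ is not exceptional,} \\
\lceil b-2i/p^n\rceil+1&\text{if $L/K$ is exceptional.}
\end{cases}
\end{equation}

\begin{theorem} \label{wild}
Let $K$ be any finite extension of $\Q_p$, let $L/K$ be a totally
ramified $(\Z/p^n\Z)$-extension, and let $1\le m\le n$. \\[.2cm]
(a) If $e\,u_{L_m/K_0}<\lambda$ then $L_m'/K'\cong_kL_m/K$ for
every $L'/K'$ which satisfies $(*)$. \\[.2cm]
(b) If $e\,u_{L_m/K_0}\ge\lambda$ then the conclusion of (a) is
false once $K$ and $L$ are replaced by their composita with a
suitable finite unramified extension of $K_0$.
\end{theorem}

An unramified base change leaves all ramification data unchanged,
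so no weaker hypothesis on these data gives the conclusion of (a).
For Galois base fields the proof yields a uniform bound.

\begin{cor} \label{galois}
Let $K/K_0$ be a Galois extension, possibly wildly ramified, and
define $m_1$ by (\ref{m1}).  Then Theorem~\ref{tame}(a) holds for
$K$ with $m_1-v_p(e)$ in place of $m_1$.
\end{cor}

Behind these results is a description, by class field theory, of
the information contained in $h_{\pi}^{\sigma}$ modulo $X^a$.
Define $\chi_{\sigma}:K^{\times}\ra\Z/p^n\Z$ by
$(x,L/K)=\sigma^{\chi_{\sigma}(x)}$.  Let $N\ge1$, and suppose that
a $W$-algebra isomorphism $\O_K/\P_K^N\ra\O_{K'}/\P_{K'}^N$ sends
the class of a uniformizer $t$ to the class of a uniformizer $t'$.
Its restriction to units extends to a group isomorphism
\begin{equation}
\rho:K^{\times}/(1+\P_K^N)\lra K'^{\times}/(1+\P_{K'}^N)
\end{equation}
with $\rho(t)=t'$.  We call the maps $\rho$ obtained in this way
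{\em $N$-isomorphisms} from $K$ to $K'$.

\begin{theorem} \label{char}
Let $K$ and $K'$ be local fields of any characteristic, let $L/K$,
$\sigma$, $\pi$ be as in (\ref{hdef}), and let $a>i$.  Set
\begin{equation} \label{Ndef}
N=\left\lceil b+\frac{a-2i}{p^n}\right\rceil,
\end{equation}
and let $m=n$ if $a>2i$, $m=n-1$ otherwise.  For a homomorphism
$\chi':K'^{\times}\ra\Z/p^m\Z$ the following are equivalent:
\\[.2cm]
(i) There is a totally ramified $(\Z/p^n\Z)$-extension $L'/K'$,
with generator $\sigma'$ and uniformizer $\pi'$, such that
$h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$ and
$\chi'\equiv\chi_{\sigma'}\pmod{p^m}$. \\[.2cm]
(ii) There is an $N$-isomorphism $\rho$ from $K$ to $K'$ such that
$\chi'\equiv\chi_{\sigma}\circ\rho^{-1}\pmod{p^m}$.
\end{theorem}

For $a>2i$ this classifies the extensions which satisfy $(*_a)$.
That range includes condition $(*)$ when $p\ge5$, and when $p=3$
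and $3\nmid b_0$.  In the remaining cases we do not describe the
whole of $L'$ by its norm group, but Theorem~\ref{criterion} gives
a necessary and sufficient condition for $(*)$ in terms of an
equation for $L'/K'$.  If $K$ and $K'$ both have characteristic $p$
then every $N$-isomorphism comes from a field isomorphism, so
$(*_{2i+1})$ implies $L'/K'\cong_kL/K$.  In
\cite[Prop.\:5.1]{K} this conclusion requires $a\ge(b+1)p^n$,
which is larger than $2i+1$.

Theorem~\ref{char} is an exact form, at finite level, of
Wintenberger's correspondence between $\Z_p$-extensions and
automorphisms of $k(\!(X)\!)$ \cite{W}; that correspondence was
extended to all abelian pro-$p$ groups in \cite{K2}.  Deligne's
theory \cite{D} gives the implication (ii)\,$\Rightarrow$\,(i) with
$\lceil\phi_{L/K}(a)\rceil$ in place of
$N=\lceil\phi_{L/K}(a)-i/p^n\rceil$.  The passage from
$\O_K/\P_K^N$ to $K$ is a familiar use of Krasner's Lemma (see
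\cite{HK,LL,V}).  The proofs in \cite{K} adjoin roots of unity
to $L$.  We instead lift $\sigma$ to a power series over $W$, as
Lubin did in \cite{Lu}, and write an equation for $L'/K'$ in terms
of the products of iterates that were introduced by Sen \cite{Sen}.

Section~\ref{breaks} collects the facts about ramification that we
need.  In Section~\ref{recog} we find the equations of the
extensions which satisfy $(*_a)$.  In Section~\ref{pfchar} we compare
norm groups and prove Theorem~\ref{char}.  Theorem~\ref{wild} is
proved in Section~\ref{pfwild}, and Theorem~\ref{tame} and
Corollary~\ref{galois} are deduced in Section~\ref{pftame}.

\section{Ramification breaks} \label{breaks}

The results of this section are standard; see \cite[IV]{S} and the
appendix of \cite{D}.  For nonzero elements $x,y$ of a valued field
we write $x\sim y$ if $x/y-1$ has positive valuation.

Let $M/F$ be a totally ramified separable extension of local fields
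of degree $r$.  Let $\varpi$ be a uniformizer of $M$, let $Q(X)$ be
its minimal polynomial over $F$, and let
$\varpi=\varpi_1,\dots,\varpi_r$ be the roots of $Q$.  For $x\ge0$
we have
\begin{equation} \label{phi}
\phi_{M/F}(x)=\frac1r\sum_{j=1}^r\min\{x,v_M(\varpi_j/\varpi-1)\}.
\end{equation}
The largest lower break of $M/F$ is
$\ell_{M/F}=\max_{j\ge2}v_M(\varpi_j/\varpi-1)$, taken to be 0 if
$M=F$, and the largest upper break is
$u_{M/F}=\phi_{M/F}(\ell_{M/F})$.  If $K$ has characteristic 0 and
$m\ge1$, the identity $\phi_{L_m/K_0}=\phi_{K/K_0}\circ\phi_{L_m/K}$
gives
\begin{equation} \label{umax}
u_{L_m/K_0}=\phi_{K/K_0}(\max\{\ell_{K/K_0},b_{m-1}\}).
\end{equation}

\begin{lemma} \label{dist}
Let $z$ be algebraic over $F$ with $v_M(z)=1$, and set
$x=\max_jv_M(z/\varpi_j-1)$.  Then $v_F(Q(z))=1+\phi_{M/F}(x)$.
\end{lemma}

\proof After conjugating $z$ we may assume that the maximum occurs
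at $j=1$.  Then $v_M(z-\varpi_j)=1+\min\{x,v_M(\varpi_j/\varpi-1)\}$
for every $j$.  Now sum over $j$.~\qed\medskip

Write $Q(\varpi(1+Z))=\sum_{j=1}^r\gamma_jZ^j$, and put
$\gamma(\varpi)=\gamma_1=\varpi\prod_{j\ge2}(\varpi-\varpi_j)$.
The Gauss norms are multiplicative, so (\ref{phi}) gives
\begin{alignat}{2}
r+r\phi_{M/F}(x)&=\min_j\{v_M(\gamma_j)+jx\}&\qquad&
\text{for $x\ge0$,} \label{gauss} \\
r+r\phi_{M/F}(x)&=v_M(\gamma(\varpi))+x&&
\text{for $x\ge\ell_{M/F}$.} \label{linear}
\end{alignat}

\begin{lemma} \label{polygon}
Assume that $F$ has characteristic 0. \\[.2cm]
(a) $v_M(\gamma_j)\le r+v_M(\binom{r}{j})$ for $1\le j\le r$.
\\[.2cm]
(b) If $w\not=0$ and $v_M(w)>v_M(p)/(p-1)$ then
$Q(\varpi(1+w))\sim\gamma(\varpi)w$.  In particular,
$\ell_{M/F}\le v_M(p)/(p-1)$. \\[.2cm]
(c) If $r$ divides $v_M(\gamma(\varpi))$ then
$\gamma(\varpi)\sim r\varpi^r$.
\end{lemma}

\proof If $Q=\sum a_lX^l$ then
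$\gamma_j=\sum_{l=1}^r\binom{l}{j}a_l\varpi^l$.  The nonzero terms
of this sum have distinct valuations modulo $r$, which gives (a)
and (c).  Since $j\binom{l}{j}=l\binom{l-1}{j-1}$, it also gives
$v_M(\gamma_j)\ge v_M(\gamma_1)-v_M(j)$.  This implies (b), because
$v_p(j)\le(j-1)/(p-1)$.~\qed\medskip

We return to the cyclic extension $L/K$.  From now on $d=p^n$, and
for $0<j<d$ we write $i(j)=i_{v_p(j)}=v_L(\sigma^j(\pi)/\pi-1)$.
Put $D=\sum_{j=1}^{d-1}i(j)$.  By (\ref{phi}) we have $b_0=i_0$,
$b_s-b_{s-1}=(i_s-i_{s-1})/p^s$, and
\begin{equation} \label{phia}
\phi_{L/K}(a)=\frac{a+D}{d}=b+\frac{a-i}{d}\qquad\text{for $a\ge i$.}
\end{equation}
In particular $db=i+D\ge pi$.  The Hasse-Arf theorem says that the
$b_s$ are integers, so $i_s\equiv i_{s-1}\pmod{p^s}$.

\begin{lemma} \label{cyclic}
(a) $(p-1)i\le v_L(p)$, with equality if and only if $p\mid i_0$.
\\[.2cm]
(b) For $1\le s<n$ we have $i_s\ge pi_{s-1}$, with equality if and
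only if $p\mid i_0$. \\[.2cm]
(c) The $d$ integers $i$ and $j+i(j)$, $0<j<d$, are pairwise
incongruent modulo $d$.
\end{lemma}

\proof (a) Since $i\equiv i_0\pmod p$, this is the well-known
statement for the extension $L/L_{n-1}$ of degree $p$
\cite[IV\,\S2, Ex.\:3]{S}.

(b) Let $\tau=\sigma^{p^{s-1}}$ and $c=i_{s-1}$, and choose
$\alpha\in W^{\times}$ with $\tau(\pi)-\pi\sim\alpha\pi^{1+c}$.  The
elements $(\tau^p-1)\pi$ and $(\tau-1)^p\pi$ are congruent modulo
$p\P_L^{1+c}$, so by (a) both have valuation $1+i_s$.  On the other
hand,
\begin{equation}
(\tau-1)^p\pi\equiv\alpha^p\pi^{1+pc}\prod_{l=0}^{p-1}(1+lc)
\pmod{\P_L^{2+pc}},
\end{equation}
and the product is prime to $p$ exactly when $p\mid c$.

(c) This is Sen's observation \cite{Sen}.  If $v_p(j)=s$ then
$i(j)\equiv i\pmod{p^{s+1}}$, so $v_p(j+i(j)-i)=s<n$.  Hence the
class of $j+i(j)-i$ modulo $d$ is nonzero, and it determines first
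$s$ and then $j$.~\qed

\section{Recognizing extensions with a given power series}
\label{recog}

In this section and the next the fields may have either
characteristic.  Fix $\sigma$ and $\pi$, and with $\alpha_j$ as in
(\ref{hdef}) set
\begin{equation}
f(X)=\sum_{j\ge0}[\alpha_j]X^{j+1}\in X+X^2W[[X]].
\end{equation}
The iterates of $f$ satisfy $f^{\circ j}(\pi)=\sigma^j(\pi)$.  The
congruence $h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$ is
equivalent to
\begin{equation} \label{cong}
\sigma'(\pi')\equiv f(\pi')\pmod{\P_{L'}^{a+1}}.
\end{equation}
For $1\le j\le d$ define
\begin{equation}
x_j(X)=\prod_{l=0}^{j-1}f^{\circ l}(X),\qquad
\Delta_j(X)=\frac{f^{\circ j}(X)}{X}-1.
\end{equation}
Then $x_j\in X^j+X^{j+1}W[[X]]$, $\Delta_j\in XW[[X]]$, and
\begin{equation} \label{sen}
x_j(f(X))-x_j(X)=x_j(X)\Delta_j(X).
\end{equation}
Put $g=x_d$.  Then $t=g(\pi)=\Nm_{L/K}(\pi)$ is a uniformizer of
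$K$.  Let $P(T)\in W[T]$ be the minimal polynomial of $t$ over
$K_0$ if $K$ has characteristic 0, and let $P(T)=p$ otherwise.  In
both cases $\O_K=W[[T]]/(P)$ and $P(0)\in pW^{\times}$.

\begin{lemma} \label{iterates}
(a) Let $0<j<d$.  Then $\Delta_j$ has Weierstrass degree $i(j)$.
If $\varpi$ is a uniformizer of a local field $M$ with
$v_M(p)\ge i$ then $v_M(\Delta_j(\varpi))=i(j)$. \\[.2cm]
(b) There is $U\in W[[X]]^{\times}$ with $U(0)=p/P(0)$ such that
$\Delta_d=\Delta_{d/p}\cdot U\cdot P(g)$.
\end{lemma}

\proof (a) A term of $\Delta_j$ whose coefficient is divisible by
$p$ has valuation greater than $i$ at $\varpi$.  So if either the
Weierstrass degree of $\Delta_j$ or $v_M(\Delta_j(\varpi))$ is at
most $i$ then the two are equal.  By Lemma~\ref{cyclic}(a) we may
take $\varpi=\pi$, which shows that the Weierstrass degree is
$i(j)$.

(b) We use the factorization from \cite{Lu}, which also appears in
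\cite[\S6]{K}.  Let $F=f^{\circ d/p}$.  For each $l\ge0$ the series
$F^{\circ l}(F(X))-F^{\circ l}(X)$ is the product of $F(X)-X$ and an
element of $W[[X]]$ with constant term 1.  Summing over $0\le l<p$
gives $\Delta_d=\Delta_{d/p}\,q$, where $q\in W[[X]]$ and $q(0)=p$.
Since $\sigma$ has order $d$ we have $q(\pi)=0$.  The series $q$
is not in the square of the maximal ideal of $W[[X]]$, so
$W[[X]]/(q)$ is a discrete valuation ring.  It maps onto $\O_L$,
and therefore $q$ generates the kernel of evaluation at $\pi$.  The
same reasoning applies to $P(g)$, so $q/P(g)$ is a unit.~\qed

\begin{cor} \label{samebreaks}
Suppose that $L'/K'$ satisfies either $(*)$, or $(*_a)$ with $a>i$.
Then $L'/K'$ has the same ramification breaks as $L/K$.
\end{cor}

\proof The series $\Delta_{p^s}$ attached to the two extensions are
congruent modulo $X^a$.  By Lemma~\ref{iterates}(a) the lower breaks
$i_s'$ of $L'/K'$ satisfy $\min\{i_s',a\}=\min\{i_s,a\}$.  This
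settles the case $a>i$.  Under $(*)$ we have $a=ed$, and both $i_s$
and $i_s'$ are at most $a$ by Lemma~\ref{cyclic}(a).~\qed\medskip

Let $L'/K'$ be a totally ramified extension of degree $d$ and let
$\pi'$ be a uniformizer of $L'$.  The elements
$1,x_1(\pi'),\dots,x_{d-1}(\pi')$ form an $\O_{K'}$-basis of
$\O_{L'}$, so there is a unique expression
\begin{equation} \label{expand}
g(\pi')=t'+\sum_{j=1}^{d-1}c_jx_j(\pi'),\qquad t',c_j\in\O_{K'}.
\end{equation}
Since $v_{L'}(g(\pi'))=d$, the element $t'$ is a uniformizer of $K'$
and each $c_j$ lies in $\P_{K'}$.  The series
\begin{equation}
\Phi'(X)=g(X)-t'-\sum_{j=1}^{d-1}c_jx_j(X)
\end{equation}
has Weierstrass degree $d$ and vanishes at $\pi'$.  Hence
$\Phi'=Q'V'$, where $Q'$ is the minimal polynomial of $\pi'$ over
$K'$ and $V'\in\O_{K'}[[X]]$ satisfies $V'(0)\sim1$.  (Primes never
denote derivatives in this paper.)

\begin{theorem} \label{criterion}
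Let $L'/K'$ be a totally ramified $(\Z/p^n\Z)$-extension with the
same breaks as $L/K$, let $\pi'$ be a uniformizer of $L'$, and
define $t'$ and $c_j$ by (\ref{expand}).  Let $a\ge1$ and set
$\nu=\phi_{L/K}(a)-i/d$.  Then $\Gal(L'/K')$ has a generator
$\sigma'$ with $h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$
if and only if
\begin{equation} \label{ineq}
v_{K'}(P(t'))\ge\nu\quad\text{and}\quad
v_{K'}(c_j)\ge\nu+\frac{(d-j)+(i-i(j))}{d}\quad\text{for $0<j<d$.}
\end{equation}
\end{theorem}

\proof If some element of $\Gal(L'/K')$ satisfies (\ref{cong}) then
some generator does.  Indeed, for $a>i_0$ any such element moves
$\pi'$ by an amount of valuation $1+i_0$ and so is a generator,
while for $a\le i_0$ all elements satisfy (\ref{cong}).  By
Lemma~\ref{dist} the existence of $\sigma'$ is therefore equivalent
to
\begin{equation} \label{target}
v_{L'}(\Phi'(f(\pi')))\ge d+d\phi_{L/K}(a)=d+i+d\nu.
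\end{equation}

Let $y=g(\pi')-t'=\sum c_jx_j(\pi')$.  Then
$P(g(\pi'))=P(t')+\theta y$ for some $\theta\in\O_{L'}$.  Since
$\Phi'(\pi')=0$, equation (\ref{sen}) and Lemma~\ref{iterates}(b)
give
\begin{equation} \label{key}
\Phi'(f(\pi'))=AP(t')-\sum_{j=1}^{d-1}c_jx_j(\pi')\Delta_j(\pi')
+A\theta y,
\end{equation}
where $A=g(\pi')\Delta_{d/p}(\pi')U(\pi')$.  We have
$v_{L'}(p)\ge i$ by Lemma~\ref{cyclic}(a).  Hence by
Lemma~\ref{iterates}(a) we get $v_{L'}(A)=d+i$, and the first $d$
terms on the right side of (\ref{key}) have $L'$-valuations
\begin{equation} \label{vals}
d+i+dv_{K'}(P(t'))\quad\text{and}\quad
dv_{K'}(c_j)+j+i(j)\quad(0<j<d).
\end{equation}
By Lemma~\ref{cyclic}(c) the finite numbers in this list are
distinct.  If $y\not=0$ then $v_{L'}(y)=dv_{K'}(c_j)+j$ for some
$j$, and so $v_{L'}(A\theta y)$ is strictly larger than one of the
numbers (\ref{vals}).  It follows that $v_{L'}(\Phi'(f(\pi')))$ is
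the minimum of the numbers (\ref{vals}).  Thus (\ref{target}) is
equivalent to (\ref{ineq}).~\qed\medskip

We show next that for $a>i$ every $t'$ permitted by (\ref{ineq})
does occur.

\begin{prop} \label{exist}
Let $a>i$ and $\nu=\phi_{L/K}(a)-i/d$.  Let $t'$ be a uniformizer of
a local field $K'$ such that $v_{K'}(P(t'))\ge\nu$, let $\pi'$ be a
zero of $g(X)-t'$, and set $L'=K'(\pi')$.  Then $L'/K'$ is a totally
ramified $(\Z/p^n\Z)$-extension with uniformizer $\pi'$, and it has
a generator $\sigma'$ such that
$h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$.
\end{prop}

\proof The Weierstrass polynomial $Q'$ of $g(X)-t'$ is Eisenstein
of degree $d$, so $L'/K'$ is totally ramified of degree $d$ with
uniformizer $\pi'$.  We claim that $v_{L'}(p)\ge i$.  If
$v_{K'}(p)\ge e$ this follows from Lemma~\ref{cyclic}(a).  If
$v_{K'}(p)<e$ then $v_{K'}(p)=v_{K'}(P(t'))\ge\nu>b-i/d\ge i/d$.

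For $0\le j<d$ put $z_j=f^{\circ j}(\pi')$.  These are uniformizers
of $L'$, and Lemma~\ref{iterates}(a) gives
\begin{equation} \label{spacing}
v_{L'}(z_j-z_l)=1+i(j-l)\le1+i\qquad\text{for $l<j$.}
\end{equation}
By (\ref{sen}) and Lemma~\ref{iterates} we have
\begin{equation}
v_{L'}(g(f(z_j))-g(z_j))=d+i+v_{L'}(P(g(z_j))).
\end{equation}
Since $g(z_0)=t'$, and $P(g(z_j))-P(t')$ is divisible by
$g(z_j)-t'$, induction on $j$ shows that
$v_{L'}(g(z_j)-t')\ge d+i+d\nu$.  By (\ref{phia}) this says that
$v_{L'}(Q'(z_j))\ge d+a+D$.  The product $\prod_{l\not=j}(z_j-z_l)$
has valuation $d-1+D$, so the quotient
$\epsilon_j=Q'(z_j)/\prod_{l\not=j}(z_j-z_l)$ lies in
$\P_{L'}^{a+1}$.  Lagrange interpolation gives
\begin{equation}
Q'(X)=\Bigl(1+\sum_{j=0}^{d-1}\frac{\epsilon_j}{X-z_j}\Bigr)
\prod_{j=0}^{d-1}(X-z_j).
\end{equation}
Thus for $y\in\P_{L'}^{a+1}$ we have $Q'(z_l+y)=0$ if and only if
\begin{equation}
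y=-\epsilon_l-\sum_{j\not=l}\frac{\epsilon_jy}{z_l-z_j+y}.
\end{equation}
Since $a>i$, it follows from (\ref{spacing}) that the right side is
a contraction of $\P_{L'}^{a+1}$ as a function of $y$.  So each
$z_l$ is congruent modulo $\P_{L'}^{a+1}$ to a root of $Q'$ in $L'$.
These $d$ roots are distinct by (\ref{spacing}), and hence $L'/K'$
is Galois.  Let $\sigma'$ send $\pi'$ to the root which is congruent
to $z_1$.  Then (\ref{cong}) holds, and by induction
$\sigma'^j(\pi')\equiv z_j\pmod{\P_{L'}^{a+1}}$ for $0\le j<d$.
Therefore $\sigma'$ has order $d$.~\qed

\section{Proof of Theorem~\ref{char}} \label{pfchar}

We have $\O_K/\P_K^N=W[[T]]/(P,T^N)$.  Hence a uniformizer $t'$ of
$K'$ represents the image of $t$ under an $N$-isomorphism if and
only if $v_{K'}(P(t'))\ge N$.  This $N$-isomorphism is then unique,
and we denote it by $\rho_{t'}$.  It sends $F(t)$ to $F(t')$ for
every $F\in T^{\Z}W[[T]]^{\times}$.  Recall that for $1\le m\le n$
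the character $\chi_{\sigma}$ modulo $p^m$ vanishes on $1+\P_K^N$
if and only if $N>b_{m-1}$ \cite[XV\,\S2]{S}.

For $a\ge i$ the number $\nu$ in Theorem~\ref{criterion} is
positive, and by (\ref{phia}) its ceiling is the integer $N$ of
(\ref{Ndef}).  We allow $a=i$ in the next proposition because this
case is needed for exceptional extensions.

\begin{prop} \label{norms}
Let $a\ge i$ and define $N$ by (\ref{Ndef}).  Suppose that $L'/K'$
has the same breaks as $L/K$ and that
$h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$.  Define $t'$
by (\ref{expand}).  Then $v_{K'}(P(t'))\ge N$, and
\begin{equation} \label{chirho}
\chi_{\sigma'}\circ\rho_{t'}\equiv\chi_{\sigma}\pmod{p^m}
\end{equation}
for every $1\le m\le n$ such that $b_{m-1}<N$.
\end{prop}

\proof By Theorem~\ref{criterion} the elements $P(t')$ and $c_j$ all
lie in $\P_{K'}^N$.  We use a breve for the completion of the
maximal unramified extension, and write $\Fr$ for the Frobenius
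relative to $k$.  The ring $R=\breve{W}[[T]]/(P,T^N)$ is identified
with $\O_{\breve K}/\P_{\breve K}^N$ by $T\mapsto t$ and with
$\O_{\breve K'}/\P_{\breve K'}^N$ by $T\mapsto t'$.  This extends
$\rho=\rho_{t'}$ to $\breve K$ and $\breve K'$.  We claim that
\begin{equation} \label{normcong}
\rho(\Nm_{\breve L/\breve K}F(\pi))=\Nm_{\breve L'/\breve K'}F(\pi')
\qquad\text{for all $F\in X^{\Z}\breve{W}[[X]]^{\times}$.}
\end{equation}
Write $g(X)-t=QV$, where $Q$ is the minimal polynomial of $\pi$ over
$K$ and $V$ is a unit.  The series $g(X)-t$ and $\Phi'=Q'V'$ have
the same image in $R[[X]]$.  Weierstrass factorization over $R$ is
unique, so $Q$ and $Q'$ have the same image, and so do $V$ and $V'$.
If $F$ is a unit then both norms in (\ref{normcong}) reduce to the
determinant of multiplication by $F$ on the free $R$-module
$R[[X]]/(Q)$.  If $F=X$ then the norms are $(-1)^{d+1}t/V(0)$ and
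$(-1)^{d+1}t'/V'(0)$.  This proves (\ref{normcong}).  In particular,
both sides of (\ref{chirho}) vanish on $\Nm_{L/K}(L^{\times})$.

It remains to check (\ref{chirho}) on one generator of
$K^{\times}/\Nm_{L/K}(L^{\times})$.  We use Dwork's formula
\cite[XIII\,\S5, Cor.\ to Th.\:2]{S}: if $y\in\breve L^{\times}$
satisfies $\Fr(y)/y=\sigma(\pi)/\pi$ then
$\Nm_{\breve L/\breve K}(y)$ lies in $K^{\times}$, and
$\chi_{\sigma}$ takes the value $-1$ on it.  Since $\Fr-1$ maps
$\breve W$ onto itself, we can solve successively for the
coefficients of a series $F\in1+X\breve W[[X]]$ such that
$F^{\Fr}(X)/F(X)=f(X)/X$.  Then $x=\Nm_{\breve L/\breve K}F(\pi)$
lies in $K^{\times}$ and $\chi_{\sigma}(x)=-1$.  The map
$\eta\mapsto\Fr(\eta)/\eta$ is surjective on $1+\P_{\breve L'}^a$.
So by (\ref{cong}) there is $\eta\in1+\P_{\breve L'}^a$ such that
$y'=\eta F(\pi')$ satisfies $\Fr(y')/y'=\sigma'(\pi')/\pi'$.  Hence
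$x'=\Nm_{\breve L'/\breve K'}(y')$ lies in $K'^{\times}$ and
$\chi_{\sigma'}(x')=-1$.  Since $N-1<\phi_{L/K}(a)$ we have
$a>\psi_{L'/K'}(N-1)$, so the norm of $\eta$ lies in
$1+\P_{\breve K'}^N$ \cite[V\,\S6, Prop.\:8]{S}.  Now
(\ref{normcong}) shows that $\rho(x)=x'$.~\qed\medskip

\noindent{\em Proof of Theorem~\ref{char}:}
We first check that $b_{m-1}<N$ if $m\ge1$.  For $a>2i$ this is
clear.  For $i<a\le2i$ and $n\ge2$, Lemma~\ref{cyclic}(b) gives
$d(b-b_{n-2})=p(i-i_{n-2})\ge i$, and so $N>b-i/d\ge b_{n-2}$.

If (i) holds then (ii) follows from Corollary~\ref{samebreaks} and
Proposition~\ref{norms}.  Conversely, assume (ii) and write
$\rho=\rho_{t'}$.  Proposition~\ref{exist} provides $L'$, $\sigma'$,
$\pi'$ with $h_{\pi'}^{\sigma'}\equiv h_{\pi}^{\sigma}\pmod{X^a}$,
and for these the expression (\ref{expand}) is $g(\pi')=t'$.  By
Corollary~\ref{samebreaks} and Proposition~\ref{norms} we get
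$\chi_{\sigma'}\equiv\chi_{\sigma}\circ\rho^{-1}\equiv\chi'
\pmod{p^m}$.~\qed

\section{Proof of Theorem~\ref{wild}} \label{pfwild}

For the rest of the paper $K$ has characteristic 0.  We abbreviate
$\phi=\phi_{K/K_0}$ and $\ell=\ell_{K/K_0}$.  Let $t=t_1,\dots,t_e$
be the roots of $P$.  For $z\in\Q_p^{alg}$ with $v_K(z)=1$ put
$\delta(z)=\max_jv_K(z/t_j-1)$.  Then Lemma~\ref{dist} reads
\begin{equation} \label{vP}
v_K(P(z))=e+e\phi(\delta(z)).
\end{equation}
We will prove the following version of Theorem~\ref{wild} for an
arbitrary precision $a>i$, and then treat exceptional extensions
separately.

\begin{theorem} \label{general}
Let $a>i$, define $N$ by (\ref{Ndef}), and let $1\le m\le n$.
\\[.2cm]
(a) If $e+e\,u_{L_m/K_0}<N$ then $L_m'/K'\cong_kL_m/K$ for every
$L'/K'$ which satisfies $(*_a)$. \\[.2cm]
(b) If $e+e\,u_{L_m/K_0}\ge N$ then after a finite unramified base
change there is an extension $L'/K'$ with $v_{K'}(p)=e$ which
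satisfies $(*_a)$ and has $L_m'/K'\not\cong_kL_m/K$.
\end{theorem}

The proof uses two lemmas about the case $K'=K$.

\begin{lemma} \label{twist}
In the situation of Proposition~\ref{norms} suppose that
$b_{m-1}<N$, that $K'=K$, and that $t'=t(1+w)$ with
$v_K(w)\ge b_{m-1}$.  Then
\begin{equation}
\chi_{\sigma'}(x)\equiv\chi_{\sigma}(x)-v_K(x)\chi_{\sigma}(1+w)
\pmod{p^m}\qquad\text{for all $x\in K^{\times}$.}
\end{equation}
In particular, $L_m'=L_m$ if $\chi_{\sigma}(1+w)\equiv0\pmod{p^m}$,
and this holds if $v_K(w)>b_{m-1}$.
\end{lemma}

\proof Modulo $p^m$ both characters vanish on $1+\P_K^{b_{m-1}+1}$,
and modulo this subgroup we have
$\rho_{t'}(x)\equiv x(1+w)^{v_K(x)}$.  So (\ref{chirho}) shows first
that the characters agree modulo $p^m$ on units, and then gives the
stated formula.~\qed\medskip

Let $E/K$ be the unramified extension of degree $p$.  The extension
$L_mE/K$ has exactly $p$ totally ramified subextensions of degree
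$p^m$.  They correspond to the characters
$\chi_{\sigma}+jp^{m-1}v_K$ modulo $p^m$, where $0\le j<p$, and we
call them the twists of $L_m$.

\begin{lemma} \label{alltwists}
Let $a>i$, define $N$ by (\ref{Ndef}), and suppose that
$e+e\phi(b_{m-1})\ge N$.  Then every twist of $L_m$ is equal to
$L_m'$ for some $L'/K$ which satisfies $(*_a)$.
\end{lemma}

\proof By (\ref{phi}) we have $e+e\phi(b_{m-1})\ge b_{m-1}+1$.  So
by increasing $a$ we may assume that $N>b_{m-1}$ while keeping the
hypothesis.  Let $w\in\P_K^{b_{m-1}}$ and $t'=t(1+w)$.  Then
$v_K(P(t'))\ge N$ by (\ref{vP}), so Proposition~\ref{exist} gives an
extension $L'/K$ which satisfies $(*_a)$ and to which
Lemma~\ref{twist} applies.  As $w$ varies, $\chi_{\sigma}(1+w)$
takes every value in $p^{m-1}\Z/p^m\Z$.~\qed\medskip

\noindent{\em Proof of Theorem~\ref{general}:}
(a) By Corollary~\ref{samebreaks} and Proposition~\ref{norms} we
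have $v_{K'}(P(t'))\ge N>e$.  This forces $v_{K'}(p)=e$, since
otherwise $v_{K'}(P(t'))=\min\{e,v_{K'}(p)\}$.  Choose a
$K_0$-embedding of $L'$ in $\Q_p^{alg}$ for which
$\delta(t')=v_K(t'/t-1)$.  By (\ref{vP}) and (\ref{umax}) we have
$\delta(t')>\max\{\ell,b_{m-1}\}$.  Since $\delta(t')>\ell$,
Krasner's Lemma gives $K\subset K'$, and hence $K'=K$.  We also have
$b_{m-1}\le e\phi(b_{m-1})<N$.  Therefore $L_m'=L_m$ by
Lemma~\ref{twist}.

(b) Let $\varpi$ be a uniformizer of $L_m$.  An unramified base
change does not alter the minimal polynomials of $t$ and $\varpi$
over $K_0$.  So we may assume that $|k|>e+1$, that every root of $P$
which is unramified over $K$ lies in $K$, and that every
$K_0$-conjugate of $\varpi$ which is unramified over $L_m$ lies in
$L_m$.

Suppose first that $e+e\phi(b_{m-1})\ge N$.  A $K_0$-isomorphism
from $L_m$ to one of its twists sends $\varpi$ into $L_mE$, and
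hence into $L_m$.  Thus no twist other than $L_m$ is
$K_0$-isomorphic to $L_m$, and Lemma~\ref{alltwists} gives the
required extension.

Otherwise (\ref{umax}) gives $e<N\le e+e\phi(\ell)$, so $\ell>0$.
By increasing $a$ we may assume $N=\lfloor e+e\phi(\ell)\rfloor$.
We will show that $K$ itself is not determined.  (This amounts to
the sharpness of Krasner's bound; compare \cite{Y}.)  For
$c\in k^{\times}$ the polynomial $P(T)-[c]T^N$ has Weierstrass
degree $e$ and constant term $P(0)$.  So it has a root $t'$ which is
a uniformizer of a totally ramified extension $K'/K_0$ of degree
$e$, and by Proposition~\ref{exist} some $L'/K'$ satisfies $(*_a)$.
We are done unless all these fields $K'$ are $K_0$-isomorphic to
$K$.  Assume that they are.  Then for each $c\in k^{\times}$ there
is a uniformizer $z_c$ of $K$ with
\begin{equation} \label{zc}
P(z_c)=[c]z_c^N.
\end{equation}
By (\ref{vP}) we have $\delta(z_c)=r$, where $r\le\ell$ is defined
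by $e+e\phi(r)=N$.  By (\ref{linear}) the number
$e\phi(\ell)-\ell$ is an integer, so
$e\phi(\ell)-e\phi(r)=\ell-\lfloor\ell\rfloor$.

Suppose $\ell\notin\Z$.  The function $e\phi$ has slope at least 2
on $[0,\ell]$, so $\lfloor\ell\rfloor<r<\ell$ and $r\notin\Z$.
Since $|k^{\times}|>e$ there are $c\not=c'$ such that $z_c$ and
$z_{c'}$ have a common nearest root of $P$.  The integer
$v_K(z_c-z_{c'})$ is at least $1+r$, and so it is greater than
$1+r$.  But $v_K(z_c-t_j)\le1+r$ for all $j$.  Hence
$P(z_c)\sim P(z_{c'})$ and $z_c\sim z_{c'}$, which contradicts
(\ref{zc}).

Suppose $\ell\in\Z$, so that $r=\ell$.  For a uniformizer $z$ of $K$
with $\delta(z)\ge\ell$ put
\begin{equation}
H_z(Z)=z^{-N}P(z+z^{\ell+1}Z)=z^{-N}\prod_{j=1}^e(z-t_j+z^{\ell+1}Z).
\end{equation}
Since $N=e+e\phi(\ell)$, this polynomial lies in $\O_K[Z]$ and has
nonzero reduction $\overline{H}_z$.  The roots of $\overline{H}_z$
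are the residues of those elements $(t_j-z)/z^{\ell+1}$ which are
integral.  By the definition of $\ell$ these roots are simple and
there are at least two of them.  By Hensel's Lemma the corresponding
$t_j$ are unramified over $K$, so they lie in $K$.  Taking $z=z_c$,
we see that after applying an automorphism of $K/K_0$ to $z_c$ we
may assume $z_c=t+t^{\ell+1}y$ with $y\in\O_K$.  Then (\ref{zc})
gives $c=\overline{H}_t(\overline{y})$.  So the map
$\overline{H}_t:k\ra k$ takes every nonzero value, and it takes the
value 0 at least twice.  This is impossible since $k$ is
finite.~\qed\medskip

By Lemma~\ref{cyclic}(a) we have $ed>i$ unless $L/K$ is exceptional.
If $L/K$ is exceptional then Lemma~\ref{cyclic} gives
\begin{equation} \label{excep}
i_s=2^{s+1}e,\qquad b_s=(s+2)e,\qquad i=ed,\qquad\lambda=(n-1)e+1.
\end{equation}
In this case Proposition~\ref{exist} does not apply with $a=ed$.  In
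fact the requirement that $L'/K'$ be Galois puts one more condition
on $t'$, and this accounts for the extra 1 in the definition of
$\lambda$.

\begin{prop} \label{two}
Theorem~\ref{wild}(a) holds when $L/K$ is exceptional.
\end{prop}

\proof Let $L'/K'$ satisfy $(*)$.  By Corollary~\ref{samebreaks} we
may apply Theorem~\ref{criterion} and Proposition~\ref{norms} with
$a=i$ and $\nu=N=ne$.  Lemma~\ref{polygon}(b) gives
$\ell\le e<b_{m-1}$.  So by (\ref{umax}) and (\ref{linear}) the
hypothesis $e\,u_{L_m/K_0}<\lambda$ means that
\begin{equation} \label{hyp2}
e+e\phi(b_{m-1})=v_K(\gamma(t))+b_{m-1}\le N,
\end{equation}
where $\gamma(t)$ is formed with respect to $K/K_0$.  In particular
$b_{m-1}<N$.  Embed $L'$ as in the proof of
Theorem~\ref{general}(a).  Then $\delta(t')\ge b_{m-1}>\ell$ by
(\ref{vP}), so $K'=K$ and $t'=t(1+w)$ with $v_K(w)\ge b_{m-1}$.  By
Lemma~\ref{twist} we may assume $v_K(w)=b_{m-1}=(m+1)e$, and it
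suffices to show that $1+w$ is congruent to a $2^m$th power modulo
$\P_K^{b_{m-1}+1}$.  We do this by computing $\Phi'(f(\pi'))$ in two
ways.  Signs can be ignored, since $-1\sim1$.

Lemma~\ref{polygon}(b) gives $P(t')\sim\gamma(t)w$.  Since
$v_K(P(t'))\ge N$, equality holds in (\ref{hyp2}), and so
$v_K(P(t'))=N$ and $v_K(\gamma(t))=(n-m-1)e$.  By
Lemma~\ref{polygon}(c) we have $\gamma(t)\sim et^e$.  Hence
$v_2(e)=n-m-2$, and since $t^e\sim P(0)$ we get
\begin{equation} \label{Pt}
P(t')\sim2^{n-m-2}P(0)w.
\end{equation}
Let $\tau=\sigma^{d/2}$.  Since $i=v_L(2)$ we have
$\tau(\pi)/\pi=1+2\beta$ for a unit $\beta$.  The equation
$(1+2\beta)(1+2\tau(\beta))=1$, together with
$\tau(\beta)\equiv\beta\pmod{2\P_L}$, gives
$\beta+\beta^2\in\P_L$.  Thus $\beta\sim1$, that is,
\begin{equation} \label{invol}
\Delta_{d/2}(\pi)=\tau(\pi)/\pi-1\sim2.
\end{equation}
The term of degree $ed$ dominates in both $\Delta_{d/2}(\pi)$ and
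$\Delta_{d/2}(\pi')$, and $\pi^d\sim t\sim t'\sim\pi'^d$.  Hence
$\Delta_{d/2}(\pi')\sim2$ as well.  Since $v_K(P(t'))=\nu$, the
first term on the right side of (\ref{key}) has smaller valuation
than the others.  Using $U(0)=2/P(0)$ and (\ref{Pt}) we get
\begin{equation} \label{first}
\Phi'(f(\pi'))\sim2^{n-m}\pi'^dw.
\end{equation}

Now put $\varpi=\sigma'(\pi')$ and $\tau'=\sigma'^{d/2}$.  By
(\ref{cong}) we have $f(\pi')=\varpi(1+2z)$ with $z\in\O_{L'}$, and
so
\begin{equation}
\Phi'(f(\pi'))\sim Q'(f(\pi'))=
\prod_{\xi\in\Gal(L'/K)}(\varpi-\xi(\varpi)+2z\varpi).
\end{equation}
The factor for $\xi=1$ is $2z\varpi$.  By the argument used for
(\ref{invol}), the factor for $\xi=\tau'$ is
$(\varpi-\tau'(\varpi))(1+\epsilon z)$ with $\epsilon\sim1$.  Each
remaining factor is $\sim\varpi-\xi(\varpi)$.  So the product is
$\sim2z(1+\epsilon z)\gamma(\varpi)$, where $\gamma(\varpi)$ is
formed with respect to $L'/K$.  We have
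$v_{L'}(\gamma(\varpi))=d+D=d(1+b-e)$, and hence
$\gamma(\varpi)\sim2^n\pi'^d$ by Lemma~\ref{polygon}(c).  Comparison
with (\ref{first}) gives $w\sim2^{m+1}z(1+\epsilon z)$.  Since
$v_K(w)=v_K(2^{m+1})$, it follows that $w\sim2^{m+1}(z_0+z_0^2)$,
where $z_0\in W$ has the same residue as $z$.  Finally,
\begin{equation}
(1+2z_0)^{2^m}\equiv1+2^{m+1}(z_0+z_0^2)\pmod{2^{m+2}},
\end{equation}
so $1+w\equiv(1+2z_0)^{2^m}\pmod{\P_K^{b_{m-1}+1}}$.~\qed\medskip

\noindent{\em Proof of Theorem~\ref{wild}:}
Let $a=ed$ if $L/K$ is not exceptional, and $a=ed+1$ if it is.  In
both cases $a>i$, and (\ref{Ndef}) gives $N=e+\lambda$.  So part (b)
follows from Theorem~\ref{general}(b).  Part (a) follows from
Theorem~\ref{general}(a) in the first case and from
Proposition~\ref{two} in the second.~\qed

\section{Proof of Theorem~\ref{tame}} \label{pftame}

It remains to compare $\lambda$ with the upper breaks of $L/K$.

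\begin{lemma} \label{count}
Let $K$ be any finite extension of $\Q_p$ and define $m_1$ by
(\ref{m1}).  Then exactly $m_1$ of the breaks $b_0,\dots,b_{n-1}$
are less than $\lambda$.
\end{lemma}

\proof For exceptional $L/K$ this follows from (\ref{excep}).
Otherwise $b_s<\lambda$ if and only if $d(b-b_s)-2i>0$.  This fails
for $s=n-1$.  For $n\ge2$ and $n\ge3$ respectively we have
\begin{align}
d(b-b_{n-2})-2i&=(p-2)i-pi_{n-2}, \label{n2} \\
d(b-b_{n-3})-2i&=(p-2)i+p\bigl((p-1)i_{n-2}-pi_{n-3}\bigr).
\label{n3}
\end{align}
By Lemma~\ref{cyclic}(b) the quantity (\ref{n2}) is positive if and
only if $p\ge5$, or $p=3$ and $3\nmid b_0$.  By the same lemma
(\ref{n3}) is positive for every $L/K$ which is not
exceptional.~\qed\medskip

\noindent{\em Proof of Theorem~\ref{tame}:}
Since $K/K_0$ is tamely ramified we have $\ell=0$ and $e\phi(x)=x$,
so $e\,u_{L_m/K_0}=b_{m-1}$.  Part (a) is trivial if $m_1=0$.  If
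$m_1\ge1$ then $L_{m_1}'/K\cong_kL_{m_1}/K$ by Lemma~\ref{count} and
Theorem~\ref{wild}(a), and we take for $\omega$ any extension of
this isomorphism to $\Q_p^{alg}$.

To prove (b) let $m=m_1+1$, so that $b_{m-1}\ge\lambda$.  Apply
Lemma~\ref{alltwists} with the value of $a$ used in the proof of
Theorem~\ref{wild}.  It shows that each of the $p$ twists of $L_m$
has the form $L_m'$ for some $L'/K$ which satisfies $(*)$.  The
group $\Aut(K/K_0)$ acts on the set of abelian extensions of $K$,
and its order divides $e$.  An element which carries some twist to
$L_m$ stabilizes $L_mE$.  The stabilizer of $L_mE$ permutes the $p$
twists, and since its order is prime to $p$ it does not do so
transitively.  Hence we can choose $L'$ so that
$\omega(L_m')\not=L_m$ for all $\omega\in\Gal(\Q_p^{alg}/K_0)$ with
$\omega(K)=K$.  For this $L'$ we have
$[L\cap\omega(L'):K]\le p^{m_1}$.~\qed\medskip

\noindent{\em Proof of Corollary~\ref{galois}:}
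Let $r=v_p(e)$ and $m=m_1-r$; we may assume $m\ge1$.  For
$0\le s\le r$ we have $v_p(\binom{e}{p^s})=r-s$, so (\ref{gauss})
and Lemma~\ref{polygon}(a) give $e\phi(x)\le p^sx+(r-s)e$.  The
upper breaks of a cyclic extension satisfy
$b_{j+1}\ge\min\{pb_j,b_j+e\}$ \cite[Lemma~2.2]{K}.  Using this
inequality $r$ times, and then Lemma~\ref{count}, we get
\begin{equation}
e\phi(b_{m-1})\le\min_{0\le s\le r}\{p^sb_{m-1}+(r-s)e\}
\le b_{m_1-1}<\lambda.
\end{equation}
If $L/K$ is exceptional then $b_{m-1}>\ell$, so
Theorem~\ref{wild}(a) applies.  Otherwise take $a=ed$ and
$N=e+\lambda$ in Proposition~\ref{norms}.  Then $b_{m-1}<N$, and
$\delta(t')>b_{m-1}$ by (\ref{vP}).  Choose
$\omega\in\Gal(\Q_p^{alg}/K_0)$ with
$v_K(\omega(t')/t-1)=\delta(t')$.  Since $K/K_0$ is Galois we have
$\omega(K)=K$, and Lemma~\ref{twist} applied to $\omega(L')/K$ gives
$\omega(L_m')=L_m$.~\qed

\end{document}
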